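\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\title{One Makanin-Razborov diagram for all torsion-free acylindrical actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To a finite presentation of a group $G$ we attach a finite diagram of
groups. For every torsion-free group $\Gamma$ acting acylindrically on
a hyperbolic space, it describes $Hom(G,\Gamma)$ in terms of
homomorphisms of bounded displacement. The diagram does not depend on
$\Gamma$. It is computable, its depth is linear in the length of the
presentation, and its number of branches is singly exponential.
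\end{abstract}

\section{Introduction}

Solving a finite system of coefficient-free equations in a group
$\Gamma$ amounts to describing $Hom(G,\Gamma)$ for a finitely
presented group $G$. When $\Gamma$ is free, the description is a finite
tree of quotients of $G$, the {\it Makanin-Razborov diagram}
\cite{raz,km,sela1}. A homomorphism is obtained by running down a
branch, applying an automorphism at each vertex, and finishing with an
arbitrary homomorphism from a free group to $\Gamma$.

Diagrams of this kind were built by Sela for torsion-free hyperbolic
groups \cite{sela7}, by Alibegovi\'c for limit groups \cite{ali}, by
Groves for toral relatively hyperbolic groups \cite{groves}, and by
Reinfeldt and Weidmann for all hyperbolic groups \cite{rw}.
Kharlampovich, Myasnikov and Taam compute covers of such diagrams over a
given torsion-free hyperbolic group \cite{kmt}. In all these works the
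diagram depends on the target. Jaligot and Sela have a diagram that
serves all free products at once \cite{js}. Groves and Hull develop the
shortening argument for families of acylindrical actions with fixed
constants, and announce diagrams for those families that are
equationally noetherian \cite{gh}.

We show that, in the absence of torsion, the diagram can be chosen
without reference to the target. The target only determines the scale at
which one stops. No noetherian hypothesis is needed, and the constants
of the action need not be fixed.

Let $\Gamma$ act by isometries on a metric space $X$. If $H$ is a group
with a finite generating set $S$ and $h:H\to\Gamma$ is a homomorphism,
put
\[ d_h=\inf_{x\in X}\ \max_{s\in S}\ d(x,h(s)x). \]
A {\it branch} of length $t$ for $G$ consists of
\begin{itemize}
\item epimorphisms $q_i:H_{i-1}\to H_i$, $1\le i\le t$, of finitely
presented groups, with $H_0=G$;
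\item finitely generated subgroups $M_i<Aut(H_i)$;
\item a decomposition $H_t=B_1*\dots*B_s*F$, with $F$ free, and a finite
generating set of each $B_j$.
\end{itemize}
We say that $f:G\to\Gamma$ {\it factors through the branch with bound
$D$} if
\[ f=h\circ\alpha_t\circ q_t\circ\dots\circ\alpha_1\circ q_1\circ\alpha_0, \]
where $\alpha_i\in M_i$ and $h:H_t\to\Gamma$ satisfies $d_{h|B_j}\le D$
for all $j$. The length of a presentation is the number of generators
plus the total length of the relators.

\begin{thm}[Main Theorem]\label{mainthm}
There are an absolute constant $c$ and an algorithm which, given a
presentation of length $n\ge2$ of a group $G$, produces at most
$2^{n^c}$ branches for $G$, each of length at most $cn$, with the
following property. Let $\Gamma$ be any torsion-free group acting
acylindrically on a hyperbolic space. Then every homomorphism
$G\to\Gamma$ factors through one of these branches with bound
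$2^{n^c}\kappa$, where $\kappa$ depends only on the constants of
hyperbolicity and acylindricity.
\end{thm}

For a torsion-free hyperbolic group acting on its Cayley graph, the
bound leaves finitely many choices for $h|B_j$ up to conjugacy, as in
Sela's theorem. The same diagram serves all torsion-free relatively
hyperbolic groups acting on their relative Cayley graphs \cite{osin},
all torsion-free subgroups of mapping class groups acting on curve
graphs \cite{bow}, and all torsion-free groups acting acylindrically on
trees.

For the first level of the diagram, finite generation of $G$ is enough.
We call a group freely indecomposable if it is neither a nontrivial
free product nor infinite cyclic.

\begin{thm}\label{fg}
Let $G$ be a finitely generated freely indecomposable group. There are
proper quotients $G_1,\dots,G_r$ of $G$ and a constant $C_G$ with the
following property. Let $\Gamma$ and $\kappa$ be as in Main Theorem,
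and let $f:G\to\Gamma$. Then for some $\alpha\in Aut(G)$, either
$d_{f\circ\alpha}\le C_G\,\kappa$ or $f\circ\alpha$ factors through some
$G_i$.
\end{thm}

The main theorem of \cite{ali} provides such quotients for one limit
group $L$ at a time. There $d_f$ is measured in a space with cusps, on
which the action need not be acylindrical, and homomorphisms are taken
up to an equivalence relation $\sim$ that includes bending. Our method
removes the dependence on $L$.

\begin{thm}\label{limit}
Let $G$ be a finitely generated freely indecomposable group. There are
proper quotients $G_1,\dots,G_r$ of $G$ such that every limit group $L$
has a constant $D=D(G,L)$ with the following property. If $f:G\to L$ and
$d_{[f]}>D$, then some $f'\sim f$ factors through some $G_i$.
\end{thm}

Theorems \ref{mainthm} and \ref{fg} become false if arbitrary torsion is
allowed, see Example \ref{torsion}.

Section \ref{back} fixes the terminology, and Main Theorem is proved in
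Section \ref{main}. The proof uses neither $\R$-trees nor a descending
chain condition. We first lift a homomorphism to a free group, so that
each relator becomes a product of four conjugates of short loops. This
plays the role of the canonical representatives of Rips and Sela
\cite{canonical,dahmani}, but requires no local finiteness. The idea of
stopping leaves short of the centres of triangles is in the spirit of
Delzant \cite{delzant}. We then factor the lift into folds through
complexes of bounded size. For this we adapt the recompression technique
of Je\.z \cite{jez}, which was extended to free groups in \cite{djp}.
Theorems \ref{fg} and \ref{limit} are proved in Section \ref{indec}.

\section{Background}\label{back}

Spaces are geodesic and actions are isometric. The space $X$ is
$\delta$-hyperbolic if, for every geodesic triangle, the fibres of the
map to the comparison tripod have diameter at most $\delta$. An action
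of $\Gamma$ on $X$ is {\it acylindrical} if for every $\varepsilon$
there are $R$ and $N$ such that, whenever $d(x,y)\ge R$, at most $N$
elements move both $x$ and $y$ by at most $\varepsilon$.

We also use the action of a limit group $L$ from \cite{ali}, which we
call {\it cusped}. Here $X$ is a proper hyperbolic space and $L$ acts
properly. There is an invariant family of disjoint horoballs, whose
stabilizers are the maximal noncyclic abelian subgroups of $L$. The
action on their complement is cocompact, and remains so when the
horoballs are shrunk. Throughout, $\Gamma$ is torsion-free and its
action is acylindrical or cusped.

Write $\tau(g)$ for the stable translation length of $g$. If
$\tau(g)>0$, the {\it axis} $T(g)$ is the union of the
$(1,20\delta)$-quasigeodesics joining the two fixed points of $g$ at
infinity. Its stabilizer is virtually cyclic (see
\cite[Lemma 6.5]{dgo} for the acylindrical case), hence infinite cyclic.
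If $g\ne1$ stabilizes a horoball, $T(g)$ denotes that horoball.

We rescale the metric so that $\delta\le1$ and all axes and horoballs
are $1$-quasiconvex. The scaling factor is absorbed in $\kappa$. All
constants implied by $O(\cdot)$ are then absolute. We use the following
standard facts, see \cite{cdp} and \cite[Section 2]{coulon}. In them,
$T$ is a $1$-quasiconvex set.

\begin{itemize}
\item[(H1)] A geodesic whose ends are within $t$ of $T$ lies within
$t+3$ of $T$. Its points at distance more than $t+2$ from both ends lie
within $3$ of $T$.
\item[(H2)] If $x',y'$ are projections of $x,y$ to $T$, then either
$d(x',y')=O(1)$, or a subsegment of $[x,y]$ of length $d(x',y')-O(1)$
lies within $3$ of $T$.
\item[(H3)] If $g$ moves both ends of a geodesic by at most $t$, it
moves the points at distance at least $t$ from both ends by at most
$\tau(g)+O(1)$.
\item[(H4)] If $\tau(g)>0$, there is a real function $b$ on the
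$10$-neighborhood of $T(g)$ with $|b(x)-b(y)|=d(x,y)+O(1)$ and
$b(gx)=b(x)+\tau(g)$. If $\tau(g)$ exceeds a certain absolute constant
$c_1$, then $d(x,T(g))\le d(x,gx)$ for all $x$.
\item[(H5)] For any points $z,x_0,\dots,x_k$, $k\ge1$, the function
$\rho(x,y)=2^{-(x|y)_z/2}$ satisfies
$\rho(x_0,x_k)\le2\sum_i\rho(x_i,x_{i+1})$.
\end{itemize}

For (H5), use $\rho(x,x'')\le\sqrt2\max\{\rho(x,x'),\rho(x',x'')\}$ and
induction, cutting the chain at the link where the partial sums pass
half of the total.

\begin{definition}
A {\it $p$-tube} is a horoball, or the axis of an element $g$ with
$0<\tau(g)\le p$.
\end{definition}

The next lemma says that above a certain scale all our actions obey the
same estimates. This is why the diagram will not depend on $\Gamma$.

\begin{lemma}\label{tubes}
There is $\kappa\ge1$ such that the following hold for all $p\ge\kappa$.
\begin{itemize}
\item[(T1)] If a geodesic of length $50p$ lies within $10$ of each of
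two $p$-tubes, then these tubes are equal.
\item[(T2)] If $g\ne1$ moves both ends of a geodesic of length at least
$10p$ by at most $p$, then $T(g)$ is defined and is a $p$-tube, and both
ends are within $3p$ of it.
\end{itemize}
In the acylindrical case $\kappa$ depends only on the constants of the
action.
\end{lemma}

\begin{proof}
Let $c_0$ be an absolute constant, large compared with $c_1$ and with
the terms $O(1)$ below. Shrink the horoballs until they are more than
$c_0$ apart. We first find $\kappa\ge c_0$ with the following property.
\begin{itemize}
\item[$(*)$] Let $I$ be a geodesic of length $\kappa$. For the elements
$g\neq1$ that move both ends of $I$ by at most $c_0$, the set $T(g)$ is
defined and independent of $g$, and $I$ lies within $\kappa$ of it.
\end{itemize}
By (H3) such an element moves every point of $I$ by at most $4c_0$. If
$I$ reaches depth more than $4c_0$ in a horoball, then $g$ stabilizes
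that horoball and $(*)$ holds. Otherwise there are $R$ and $N$,
independent of $I$, such that at most $N$ elements move both ends of a
given subsegment of $I$ of length $R$ by at most $c_0$. This follows
from acylindricity, or from properness and cocompactness. Take $\kappa$
large in terms of $R$ and $N$.

If $\tau(g)\le1/N$, then by (H3) the elements $g^0,\dots,g^N$ move the
middle third of $I$ by $O(1)$. Two of them are then equal, which is
impossible. So $\tau(g)>1/N$. Applying (H4) to a bounded power of $g$,
and then (H1), we see that the middle third of $I$ lies within $3$ of
$T(g)$. Let $h$ be a second such element. By (H4), $h$ and the powers of
$g$ act on the middle third as shifts, up to $O(1)$. So the commutators
$[g^i,h]$, $0\le i\le N$, move a subsegment of length $R$ by $O(1)$, and
two of them are equal. Thus $h$ commutes with a nontrivial power of $g$,
and $T(h)=T(g)$. This proves $(*)$.

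In (T2) we have $\tau(g)\le p$. If $\tau(g)>c_1$, apply (H4). Otherwise
$g$ moves the points at distance at least $p$ from the ends by at most
$c_0$, and $(*)$ applies.

For (T1), suppose first that the tubes are axes $T(g)$ and $T(h)$, with
$\tau(g),\tau(h)\le p$. If $w=[g,h]$ is trivial, they are equal.
Otherwise $w$, $gwg^{-1}$ and $hwh^{-1}$ all move the middle subsegment
of length $10p$ by $O(1)$. By $(*)$, both $g$ and $h$ stabilize $T(w)$,
so $T(g)=T(w)=T(h)$. If the tubes were an axis $T(g)$ and a horoball
$T$, then $gT$ would come within $O(1)$ of $T$. This gives $gT=T$, which
is impossible as $\tau(g)>0$. Two horoballs within $20$ of each other
are equal.
\end{proof}

\begin{definition}
A {\it labelling} of a graph or $2$-complex assigns a point $x_v\in X$
to each vertex and an element $g_e\in\Gamma$ to each oriented edge, so
that $g_{\bar e}=g_e^{-1}$ and the product around each $2$-cell is
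trivial. It defines a homomorphism from the fundamental group to
$\Gamma$, and an equivariant map from the vertices of the universal
cover to $X$. The {\it chord} of an edge $e$ from $u$ to $v$ is
$[x_u,g_ex_v]$, and the {\it length} of $e$ is the length of its chord.
\end{definition}

We call a number {\it small} if its absolute value is at most
$2^{n^{O(1)}}$. An integer matrix of size $n^{O(1)}$ with small entries
can be put in Smith normal form by matrices with small entries
\cite{kb}. The following lemma will be used to bound exponents of
periodic words.

\begin{lemma}\label{linear}
Let $B=\Z^m$, $m=n^{O(1)}$, and let $A$ and $B_0$ be subgroups, each
given by $n^{O(1)}$ generators with small entries. One can compute a
finite set of automorphisms of $B$, which fix $B_0$ pointwise and induce
the identity on $B/A$, with the following property. If $k:B\to\Z$ maps
$A$ onto $\Z$ and is small on the generators of $B_0$, then
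$k\circ\varphi$ has small coefficients for some $\varphi$ in the group
they generate.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group of homomorphisms $B\to\Z$ vanishing on $B_0$.
Smith normal form gives small bases $(\lambda_i)$ of $\Lambda$ and
$(a_j)$ of $A$, and an integer $s$, such that $\lambda_i(a_i)=d_i>0$ for
$i\le s$ and all other $\lambda_i(a_j)$ vanish. It also gives a small
$k_0:B\to\Z$ that agrees with $k$ on $B_0$. Write
$k=k_0+\sum n_i\lambda_i$. We have to make the $n_i$ small.

We use two kinds of automorphisms. If $\lambda_i(a_j)=0$, the
transvection $x\mapsto x+\lambda_i(x)a_j$ adds $k(a_j)$ to $n_i$ and
changes no other coefficient. Next, let
$A_1=\langle a_1,\dots,a_s\rangle$ and $d=d_1\cdots d_s$. The group of
all $\psi\in GL(A_1)$ congruent to the identity modulo $d$ acts on $B$
by
\[ x\mapsto x+\sum_{i\le s}\lambda_i(x)\,\frac{\psi(a_i)-a_i}{d_i}. \]
This map is $\psi$ on $A_1$ and the identity on $B/A_1$. The group has
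finite index in $GL(A_1)$, so generators for it can be computed.

Suppose that $k(a_j)\ne0$ for some $j>s$. Then $k(a_j)=k_0(a_j)$ is
small, and transvections reduce every $n_i$ modulo this number.

Otherwise $k(A_1)=\Z$, so $k|A_1$ is the first coordinate of some
$\mu\in GL(A_1)$. By Euclid's algorithm, $\mu$ is congruent modulo $d$
to a product of $n^{O(1)}$ elementary matrices with entries at most $d$
and a diagonal matrix with entries $\pm1$. This product $\mu_0$ is
small. After precomposing with $\psi=\mu^{-1}\mu_0$, the numbers
$k(a_i)=k_0(a_i)+n_id_i$, $i\le s$, are small and not all zero. So $n_i$
is small for $i\le s$, and transvections reduce the remaining $n_i$.
\end{proof}

\section{Proof of Main Theorem}\label{main}

After multiplying $n$ by a constant, we may assume that $G$ has a
generating set $S$ of at most $n$ elements and at most $n$ relators,
each a word of length three. Fix $f:G\to\Gamma$. Let $p$ be the least
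integer with $p\ge\max\{\kappa,1000n\}$, and put $\ell=100p$. In this
section a tube is a $p$-tube. Everything before Lemma \ref{terminal}
holds for cusped actions as well.

\medskip
\noindent{\bf Lifting to a free group.}
Choose $o\in X$ and, for each $s\in S$, a geodesic from $o$ to $f(s)o$.
The translates of these geodesics are the {\it segments}. They are
indexed by $\Gamma\times S$, and segments with different indices are
regarded as different. Each relator gives a free $\Gamma$-orbit of
geodesic triangles whose sides are segments. A triangle has three
{\it legs}, one over each edge of its comparison tripod. A leg has two
sides, which are subsegments of equal length whose corresponding points
are at most $1$ apart. There are at most $3n$ orbits of legs, and we
choose a preferred side of each leg equivariantly. The {\it core} of a
leg consists of the points at distance at least $3\ell$ from both of its
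ends.

On the preferred side of a leg, consider the points at integer distance
from the corner of the triangle and at distance at least $4\ell$ from
both ends of the leg. Such a point is {\it thin} if the subsegment of
radius $\ell$ about it lies within $3$ of a tube, and {\it thick}
otherwise. By (T1), consecutive thin points have the same tube.

\begin{definition}
On each leg that has thick points we place two {\it markers}, at the
first and at the last thick point. They are formal objects, and form at
most $6n$ free $\Gamma$-orbits. A marker $m$ has a home segment, a
centre $z_m$, and a context $J_m$, which is the subsegment of radius
$2\ell$ about $z_m$. A segment {\it follows} $m$ if $J_m$ lies within
$2$ of it.

The segments that {\it carry} $m$ are defined inductively. The home
segment carries $m$. Suppose that $\sigma$ carries $m$, that a leg has
its sides on $\sigma$ and $\sigma'$, and that a point of its core on
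$\sigma$ is within $2$ of $z_m$. Then $\sigma'$ carries $m$.
\end{definition}

\begin{lemma}\label{sparse}
Let $I$ be a subsegment of length at most $p/2$ of a segment $\sigma$.
In each orbit, at most two markers are followed by $\sigma$ and have
centre within $2$ of $I$.
\end{lemma}

\begin{proof}
Among three such markers there are two, $m$ and $gm$, whose contexts run
along $\sigma$ in the same direction. Then $g\ne1$ moves both ends of
$J_m$ by at most $p/2+12\le p$. By (T2) and (H1) the centre of $m$ is
thin, a contradiction.
\end{proof}

A marker may be handed on through an arbitrarily long chain of legs. We
now show that the errors along the chain are summable.

\begin{lemma}\label{follow}
A segment that carries a marker follows it.
\end{lemma}

\begin{proof}
Let $\sigma_0,\dots,\sigma_k$ be a shortest chain along which $m$ is
handed from its home segment to $\sigma_k$, and put $z=z_m$. The
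$\sigma_i$ are distinct, and by induction those with $i<k$ follow $m$.
Write $\sigma_i=[x_i,y_i]$, with orientations that agree along the legs
of the chain. Let $w_i\in\sigma_i$ be a point within $2$ of $z$ in the
core of the leg leading to $\sigma_{i+1}$. Let $t_i\ge3\ell$ be its
distance to the nearer end of that leg. The segments $\sigma_i$ and
$\sigma_{i+1}$ stay $1$-close for time $t_i$ on both sides of $w_i$, so
\[ (x_i|x_{i+1})_z\ge t_i-3,\qquad (y_i|y_{i+1})_z\ge t_i-3. \]

There are at most $6n$ orbits of legs with a chosen side. Translate each
step of the chain to a representative of its orbit. Different steps in
the same orbit need different translations, because the $\sigma_i$ are
distinct. So they yield different translates of $m$, all followed by the
representative segment. By Lemma \ref{sparse}, for every integer $t$ at
most $24n$ indices $i$ have $\lfloor t_i\rfloor=t$. Now (H5) gives
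\[ 2^{-(x_0|x_k)_z/2}\le 48n\sum_{t\ge3\ell}2^{-(t-3)/2}
   \le500n\,2^{-3\ell/2}. \]
Hence $d(z,[x_0,x_k])\ge(x_0|x_k)_z>2\ell+2$, and likewise for
$[y_0,y_k]$. Each point of $J_m$ is within $2$ of one of the other three
sides of the quadrilateral $x_0y_0y_kx_k$. That side has to be
$\sigma_k$.
\end{proof}

Call an edge of a labelled graph {\it short} if its length is $O(p)$,
and {\it tubular} if both ends of its chord are within $4$ of one tube.

\begin{prop}\label{lift}
There are a labelled graph $Y$ and a homomorphism
$\theta:F(S)\to\pi_1(Y)$ lifting $f$ such that the image of each relator
is a product of conjugates of four loops. Each of these loops has
trivial image in $\Gamma$ and consists of $O(n)$ edges, all short or
tubular.
\end{prop}

\begin{proof}
Give each marker carried by a segment $\sigma$ a {\it position} on
$\sigma$ within $2$ of its centre, equivariantly. Join two markers
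carried by $\sigma$ if their centres are at most $20$ apart, and call
the connected components the {\it clusters} of $\sigma$. By Lemmas
\ref{sparse} and \ref{follow}, at most $12n$ markers have their position
in a given subsegment of length $p/2$. A connected set of $12n+1$
markers would fit in such a subsegment. So a cluster has at most $12n$
markers, and their positions span at most $p/2$. Positions of joined
markers are at most $24$ apart, while positions in different clusters
are more than $16$ apart. Hence clusters do not interlace, and they are
linearly ordered along $\sigma$.

Consider a leg, and identify its two sides. A marker with position in
the core on one side is carried by the other side too, and its two
positions differ by at most $5$. Suppose that a cluster of one side lies
at least $30$ inside the core. Any marker joined to it on the other side
has its position in the core, so it already belongs to the cluster. Thus
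the cluster is also a cluster of the other side. Since $16>2\cdot 5$,
two such clusters appear in the same order on both sides.

Call a cluster of the preferred side {\it deep} if it lies at least $40$
inside the core. By the last paragraph, the deep clusters of a leg form
a consecutive sequence of clusters on each of its sides. The clusters of
the two markers placed on the leg are deep. So is every cluster, on
either side, with a position in the leg at distance at least $4\ell$
from both ends.

Let $V$ be the disjoint union of $\Gamma$ and the set of nonempty finite
sets of markers. As $\Gamma$ is torsion-free, it acts freely and without
inversions on the complete graph on $V$. Let $Y$ be the quotient. We
label $Y$ using an equivariant map $V\to X$ that sends $g$ to $go$ and a
set of markers to one of its centres. The segment $(g,s)$ determines the
path that starts at $g$, visits the clusters of the segment in order,
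and ends at $gf(s)$. This path is constant if there are no clusters and
$f(s)=1$. Its projection to $Y$ is $\theta(s)$.

In a triangle, the paths of the two sides that meet at a corner share
the subpath from the first to the last deep cluster of the leg at that
corner, if there are any. Removing these shared subpaths leaves at most
four closed paths, one at each corner and one in the middle. The
boundary of the triangle is a product of conjugates of them. Apart from
the ends of the removed subpaths, the clusters they visit lie within
$4\ell$ of the ends of the legs. There are $O(n)$ such clusters.

The part of a leg before its first thick point consists of a piece of
length $O(p)$ and a run of thin points. The same holds after the last
thick point. A leg without thick points consists of at most two pieces
of length $O(p)$ and one such run. On both sides of the leg a run lies
within $4$ of a single tube. So each edge of our closed paths
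corresponds to a concatenation of $O(1)$ subsegments, each of length
$O(p)$ or within $4$ of a tube. We subdivide its image in $Y$
accordingly into $O(1)$ short or tubular edges.
\end{proof}

We build a one-vertex complex $K$ with $\pi_1(K)=G$, independent of $f$.
For each relator $r$, add four edges $u_1,\dots,u_4$ to the rose on $S$.
Attach a monogon along each $u_i$ and a heptagon along
$r(u_1u_2u_3u_4)^{-1}$, and cut the heptagon into triangles by
diagonals. The cells of $K$ have $\nu=O(n)$ sides in all. By Proposition
\ref{lift}, $\theta$ extends to a map $K^{(1)}\to Y$ that sends edges to
reduced paths, the boundary of each triangle to a null-homotopic loop,
and each $u_i$ to a conjugate of one of the four loops.

\medskip
\noindent{\bf Factoring the lift into folds.}

\begin{definition}
A {\it pattern} subdivides each edge of $K$ into a number of
{\it letters}, collapsing the edge if this number is zero. It also
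assigns an integer {\it depth} $t\ge0$ to each corner of each cell, so
that the depths at the two ends of a side add up to at most its number
of letters. The graph of the pattern is obtained from $K^{(1)}$ by
identifying, at each corner, the first $t$ letters of the two sides that
leave it. We require that no letter be identified with its reverse, and
that each edge of $K$ become a reduced path.

The letters of a side that are not among the first $t$ at either corner
are {\it exposed}. The {\it size} of the pattern is their total number
over all sides. The exposed letters of a cell form a closed path in the
graph, its {\it cell loop}. Attaching cells along these loops gives the
complex of the pattern.
\end{definition}

The identifications are folds. So the map from $K^{(1)}$ to the graph is
onto on fundamental groups, and the graph has rank $O(n)$. The boundary
of each cell of $K$ is sent to a loop freely homotopic to its cell loop.

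The map $\theta$ gives a pattern, with graph $Y_0$ and complex $K_0$, as
follows. The letters of an edge $e$ are the edges of $\theta(e)$. In a
triangle the depths are given by the cancellation tripod, and no letter
is exposed. In a monogon $\theta(u_i)=yw\bar y$ with $w$ cyclically
reduced, and the depth is the number of edges of $y$. This pattern has
size $O(n^2)$. The labelling of $Y$ pulls back to a labelling of $K_0$
in which every edge of a cell is short or tubular. The resulting
homomorphism $f_0:\pi_1(K_0)\to\Gamma$, composed with $G\to\pi_1(K_0)$,
is $f$.

We now define two ways of passing from a pattern, with graph $Y_i$, to a
new one, with graph $Y_{i+1}$. Each cuts the edges of $K$, viewed as
paths in $Y_i$, into {\it pieces}.
\begin{itemize}
\item {\it Block step.} The pieces are the maximal powers $a^k$ of an
oriented edge $a$ of $Y_i$.
\item {\it Pair step.} Orient every edge of $Y_i$. Two consecutive
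letters form a piece if both point towards the vertex between them.
Every other letter is a piece by itself.
\end{itemize}
In both cases, whether there is a cut between two consecutive letters
depends only on their images in $Y_i$, and is unchanged when the path is
reversed. So at a corner of depth $t>0$ the two sides have the same cuts
at the positions $0,\dots,t-1$. Let $j$ be the last of these cuts. The
new letters are the pieces, and the new depth is the number of pieces
before $j$. Depth zero remains zero.

Sending each new letter to its piece defines a map $Y_{i+1}\to Y_i$ that
commutes with the maps from $K^{(1)}$. Pieces are nontrivial reduced
paths, so the two requirements on a pattern are inherited. Note how
$Y_i$ is recovered from $Y_{i+1}$. We subdivide the edges, and then at
each corner with $t>0$ we fold together the first $t-j$ old letters of
the two exposed edges that meet there.

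\begin{lemma}\label{chain}
There is a finite sequence of block and pair steps, starting at $K_0$,
in which all patterns have size $O(n^2)$ and the last pattern has all
depths zero.
\end{lemma}

\begin{proof}
We alternate block and pair steps. Every step decreases every positive
depth, so all depths eventually vanish.

Suppose that a side has $u$ exposed letters, and that $v$ of the places
between two of them are not cuts. Then it has at most $u+2-v$ exposed
pieces. In particular a block step takes size $x$ to size at most
$x+2\nu$.

After a block step, consecutive letters of an edge of $K$ lie on
different unoriented edges of the new graph. Indeed the blocks were
maximal and the paths are reduced. For a random orientation, two
consecutive letters therefore form a piece with probability $1/4$. If
the size is now $y$, there are at least $y-\nu$ places between exposed
letters. So for some orientation the pair step gives size at most
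$y+2\nu-(y-\nu)/4$.

The two steps together take size $x$ to at most $(3x+15\nu)/4$. The
initial size is $O(n^2)$ and $\nu=O(n)$, so the bound follows.
\end{proof}

We obtain maps $K\to K_m\to\dots\to K_0$, all onto on the fundamental
groups of the $1$-skeleta. Up to subdivision, the first one only
collapses some edges.

Consider one of the other maps $Y_{i+1}\to Y_i$, and let $Z$ be the
union of the base vertex and the exposed edges of $Y_{i+1}$. Both $Z$
and its image have $O(n^2)$ edges, and the map is a homeomorphism
between their complements. The graphs have rank $O(n)$, and only the
base vertex can have valence one. After erasing the vertices of valence
two outside $Z$ and its image, both graphs have $O(n^2)$ edges. Hence
there are only $2^{n^{O(1)}}$ possibilities for a pair step. The same is
true for a block step, except for its exponents, which we treat next.

\begin{lemma}\label{block}
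The epimorphism of a block step factors as
\[ \pi_1(K_{i+1})\longrightarrow H\stackrel{\alpha}{\longrightarrow}H
   \longrightarrow\pi_1(K_i). \]
The first map abelianizes the fundamental groups of some edge-disjoint
connected subgraphs of $Z$. The automorphism $\alpha$ lies in a group
for which a finite generating set can be computed from $K_{i+1}$ and
these subgraphs. The last map is obtained from the block step by
replacing its exponents with small ones. It is still onto on the
fundamental groups of the graphs, and preserves cell loops up to free
homotopy.
\end{lemma}

\begin{proof}
Let $a$ be an edge of $Y_i$ such that $a^k$ is a piece for some
$|k|\ge2$. It is a loop. Let $C_a\subset Y_{i+1}$ be the union of the
edges whose pieces are powers of $a$. All the old letters in $C_a$ are
identified with each other by the folds, and each fold that involves
them takes place in edges of $C_a$ with a common vertex. So $C_a$ is a
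connected subgraph of $Z$, and the folds turn it into the circle $a$. In
particular $\pi_1(C_a)$ maps onto $\langle a\rangle$.

Let $B$ be the group of $1$-chains of $C_a$, let $A=H_1(C_a)$, and let
$k:B\to\Z$ record the exponents. Then $k(A)=\Z$. Let $B_0$ be generated
by the maximal subpaths of cell loops that lie in $C_a$, the loops being
read cyclically. In such a subpath the folded letters cancel in pairs,
and the remaining ones are exposed in $K_i$. So $k$ is $O(n^2)$ on the
generators of $B_0$. Let $\varphi$ be given by Lemma \ref{linear}.

In the fundamental groupoid of $Y_{i+1}$, kill the commutator subgroups
of all the $\pi_1(C_a)$. A path in $C_a$ is then determined by its ends
and its chain. Replace each edge $e$ of $C_a$ by the path in $C_a$ with
the same ends and with chain $\varphi(e)$, and fix all other edges. This
is an automorphism of the groupoid, with inverse given by
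$\varphi^{-1}$. It preserves the cell loops up to conjugacy, since
$\varphi$ fixes $B_0$. So it induces an automorphism of the quotient $H$
of $\pi_1(K_{i+1})$ by the same commutators. Precomposing
$H\to\pi_1(K_i)$ with it replaces $k$ by $k\circ\varphi$. We do this for
every $a$, and let $\alpha$ be the inverse of the product.
\end{proof}

\medskip
\noindent{\bf The end of a branch.}
It remains to deal with the tubular edges of $K_0$, which may be
arbitrarily long. We erase the vertices of valence two outside the
cells, so that $K_0$ has $O(n^2)$ edges.

\begin{lemma}\label{terminal}
Suppose that the action is acylindrical. Then $f_0$ factors with bound
$2^{n^{O(1)}}p$ through a branch of length three for $\pi_1(K_0)$. This
branch belongs to a list of $2^{n^{O(1)}}$ branches that can be computed
from the unlabelled complex $K_0$.
\end{lemma}

\begin{proof}
Let $P=O(n^2)$ be the total perimeter of the cells. Choose $D_0=O(p)$
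that exceeds $100p$ and the lengths of the short edges. Call an edge of
a cell {\it long} if its length exceeds $D_0$. Its chord lies within $7$
of a tube, which is unique by (T1). All other edges of cells, including
the diagonals we are about to add, are called {\it bounded}.

\smallskip
{\it (i) Separating the tubes.} Develop a cell that has a long edge into
a closed polygon in $X$, and let $T$ be the tube of that edge. The long
edges with tube $T$ cut the rest of the polygon into arcs. By (H2) and
(T1), the ends of a long edge with another tube have projections to $T$
at distance $O(p)$. So if the bounded edges have length at most $D$, the
two ends of each arc are at distance at most $P(D+O(p))$. Cut off each
arc by a diagonal, labelled by the product along the arc. In the central
cell all long edges have tube $T$, and all vertices are within $4$ of
$T$. The other new cells have fewer long edges than the old cell and no
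greater perimeter, and we repeat the construction in them.

After at most $P$ rounds, and with at most $P$ diagonals, every cell
with a long edge is of the central kind. The bounded edges have length
at most $D_1=2^{n^{O(1)}}p$.

\smallskip
{\it (ii) Abelianizing.} Take the disjoint union of the cells that have
a long edge, and glue them along the long edges only. Let $C$ be a
component of the result. Let $\partial C$ consist of its bounded edges
and all of its vertices. Each long edge of the complex belongs to
exactly one $C$. The links of the vertices of $C$ are connected, so any
two cells of its universal cover are joined by a chain of cells that
meet along long edges. Therefore all these cells have the same tube $T$,
and $\pi_1(C)$ maps into the stabilizer of $T$, which is abelian. The
first map of the branch kills the commutator subgroups of all the
$\pi_1(C)$. We realize it by attaching discs.

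\smallskip
{\it (iii) Twisting.} Suppose that some loop in $\partial C$ has
nontrivial image in $\Gamma$. Then so does an embedded loop
$\gamma\subset\partial C$. The function $b$ of (H4), for a generator of
the stabilizer of $T$, defines a real cocycle $\omega$ on $C$. The
length of an edge $e$ is $|\omega(e)|+O(1)$, and
$0<|\omega(\gamma)|=O(PD_1)$.

Let $\Lambda$ be the group of integer cocycles on $C$ that vanish on
$\partial C$. For $\lambda\in\Lambda$, replace each long edge $e$ of $C$
by $e\gamma_e^{\lambda(e)}$, where $\gamma_e$ is a loop at the end of
$e$ that is freely homotopic to $\gamma$ in $C$. Since $\pi_1(C)$ has
been abelianized and $\lambda$ is a cocycle, all relations are
preserved. Since $\lambda(\gamma)=0$, this defines an action of
$\Lambda$ by automorphisms. Precomposition changes only the labels of
the long edges of $C$, and it replaces $\omega$ by
$\omega+\omega(\gamma)\lambda$.

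By Cramer's rule there is a real cocycle $\omega_0$ that agrees with
$\omega$ on $\partial C$ and has values at most $2^{n^{O(1)}}D_1$ in
absolute value. We have $\omega-\omega_0\in\Lambda\otimes\R$, and
$\Lambda$ has a small basis. So a suitable $\lambda$ makes the lengths
of all edges of $C$ at most $2^{n^{O(1)}}p$. We do this for every such
$C$.

\smallskip
{\it (iv) Splitting off.} For each remaining component $C$, all loops in
$\partial C$ have trivial image in $\Gamma$. The second map of the
branch kills them. We realize it by attaching discs along a basis of the
fundamental group of each component of $\partial C$, which makes these
components contractible.

The complex is now obtained by gluing the remaining components $C$, with
their discs, to a subcomplex $K'$ along disjoint contractible
subcomplexes of the $C$. Up to homotopy, each gluing can be replaced by
an arc. So the fundamental group is the free product of a free group,
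abelian quotients of the $\pi_1(C)$, and the fundamental groups $B_j$ of
the components of the union of the closed $2$-cells of $K'$. Each $B_j$
is generated by loops of $n^{O(1)}$ edges, all of length at most
$2^{n^{O(1)}}p$. This gives the required bound.

Each abelian factor is finitely generated, and its image in $\Gamma$ is
trivial or infinite cyclic. After an automorphism of that factor, the
homomorphism factors through a fixed epimorphism onto $\Z$, or onto the
trivial group if the factor is finite. These epimorphisms form the third
map.

\smallskip
The branch is determined by the set of long edges, the diagonals, and
the loops $\gamma$. There are $2^{n^{O(1)}}$ such choices, and each of
them defines a branch without reference to a labelling.
\end{proof}

\begin{proof}[Proof of Main Theorem]
We have factored $f$ as
\[ G\to\pi_1(K_m)\to\dots\to\pi_1(K_0)
   \stackrel{f_0}{\longrightarrow}\Gamma. \]
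The number $m$ is not bounded. However, the maps
$\pi_1(Y_{i+1})\to\pi_1(Y_i)$ are epimorphisms between free groups of
rank $O(n)$. So $O(n)$ of them lower the rank, and the others are
isomorphisms, because free groups of finite rank are Hopfian.

Each maximal run of isomorphisms, possibly empty, composes to an
isomorphism of free groups that takes one tuple of cell loops to the
other, up to conjugacy. Whitehead's algorithm decides whether two tuples
of conjugacy classes are related in this way, and if so finds an
isomorphism \cite[I.4]{ls}. We fix one for each such pair of complexes.
Any other differs from it by an element of the stabilizer of the tuple.
By McCool's theorem this stabilizer has a finite generating set that can
be computed \cite{mccool}. It acts on the fundamental group of the
complex. We replace each run by the fixed isomorphism followed by an
automorphism from this group.

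We keep each pair step that lowers the rank. We factor each block step
that lowers the rank by Lemma \ref{block}, and we finish with Lemma
\ref{terminal}. This is a branch of length $O(n)$. Since $p=O(n\kappa)$,
the homomorphism $f$ factors through it with bound $2^{n^{O(1)}}\kappa$.

Each link of the branch is specified by $n^{O(1)}$ bits, with exponents
written in binary, and this bound does not involve $\Gamma$ or $f$. The
algorithm runs through all sequences of $O(n)$ such specifications. For
a proposed map of graphs it checks that the map is onto on fundamental
groups and preserves cell loops up to free homotopy. In the situation of
Lemma \ref{block} it also checks that each of the given subgraphs maps
into a circle. These are decidable questions about free groups. Every
sequence that passes the checks defines a branch for $G$. There are
$2^{n^{O(1)}}$ sequences, and they include the one constructed from $f$.
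\end{proof}

\section{Freely indecomposable groups}\label{indec}

Let $L$ be a limit group with its cusped action. We recall the relation
$\sim$ of \cite{ali}, allowing all abelian splittings of $G$ as in
\cite[Section 3]{groves}. The group $Mod(G)$ is generated by inner
automorphisms, Dehn twists in abelian splittings, and automorphisms of
abelian vertex groups that fix the adjacent edge groups. Suppose that
$G$ has a one-edge splitting over an abelian group $E$, and that $f(E)$
is a nontrivial subgroup of the stabilizer $\Pi$ of a horoball. To
{\it bend} $f$ is to conjugate it on one factor, or to multiply the
image of the stable letter, by an element of $\Pi$. Homomorphisms that
differ by $Mod(G)$, conjugation and bending are equivalent. We will not
need the further move of \cite{ali} on abelian vertex groups. We write
$d_{[f]}$ for the infimum of $d_{f'}$ over $f'\sim f$.

\begin{proof}[Proof of Theorem \ref{limit}]
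If $G$ is not a limit group, it has a finite set of nontrivial elements
one of which dies under each homomorphism to a free group. As observed
in \cite{ali}, the same set works for every limit group. So we may
assume that $G$ is a nontrivial limit group. It is then finitely
presented, and $Mod(G)$ has finite index in $Aut(G)$
\cite[Section 4]{gl}. It suffices to prove the theorem with $Aut(G)$ in
place of $Mod(G)$. Indeed, we can afterwards enlarge $D$ and add the
translates of the quotients under finitely many coset representatives.

Apply Section \ref{main} to $f:G\to L$, with two changes in Lemma
\ref{terminal}. First, if a vertex of a cell of $K_0$ lies at depth more
than $D_0$ in a horoball, we move it to the bounding horosphere. By (T1)
the edges of cells at this vertex had both ends within $4$ of that
horoball, and they still do. Second, we skip (iii) and (iv) for the
components $C$ whose tube is a horoball, and leave them in $K'$. Then
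$f$ factors through a branch from a finite list that is independent of
$L$, except that the long edges of these components are not yet bounded.

For each branch in the list that has a noninjective map, take the first
proper quotient of $G$ along it as one of the $G_i$. If $f$ uses such a
branch, then $f\circ\alpha$ factors through $G_i$ for some automorphism
$\alpha$. So suppose that all maps in the branch of $f$ are
isomorphisms. We use them to identify $G$ with $\pi_1(K_0)$ and with one
of the $B_j$. After an automorphism, $f$ is given by the labelling.

Let $C$ be a component whose tube is a horoball, with stabilizer $\Pi$.
The vertices of its universal cover lie within $D_0$ of the horosphere,
and $\Pi$ acts properly and cocompactly on this neighborhood. Assigning
to each vertex, equivariantly, a nearest point of a fixed $\Pi$-orbit
gives a $\Pi$-valued cocycle $\omega$ on $C$. Its values on $\partial C$
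lie in a finite set that depends only on $G$ and $L$, once the horoball
is translated to an orbit representative. For each $C$ and each
restriction to $\partial C$ that occurs, fix one cocycle $\omega_0$ with
that restriction. With $\Lambda$ as in (iii), $\omega_0-\omega$ is a sum
of terms $\lambda\otimes g$, where $g\in\Pi$ and $\lambda$ belongs to a
fixed basis of $\Lambda$.

Represent each such $\lambda$ by a fixed finite family of disjoint,
transversely oriented tracks in $C\setminus\partial C$. These are also
tracks in $K_0$. Each gives a one-edge splitting of $G$, possibly
trivial, over the image $E$ of its fundamental group. The group $E$ is
abelian, since the map in (ii) is injective, and $f(E)$ lies in a
conjugate of $\Pi$. Multiplying the labels by $g^{\pm1}$ at each
crossing of the track bends $f$ along this splitting, provided that
$f(E)\ne1$. If $E=1$, the splitting is trivial and the operation is a
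conjugation. For the finitely many tracks with $E\ne1$, we add
$G/\langle\!\langle E\rangle\!\rangle$ to our quotients. These do not
depend on $L$.

Perform the operations one at a time. Either we reach a homomorphism
that factors through one of the added quotients, or we replace $\omega$
by $\omega_0$ on every $C$. In the second case the generators of $B_j$,
and hence those of $G$, have displacement bounded in terms of $G$ and
$L$.
\end{proof}

For finitely presented groups, Theorem \ref{fg} follows from Main
Theorem by taking the first proper quotient along each branch. For
finitely generated groups we combine Lemma \ref{tubes} with the
shortening argument of Rips and Sela \cite{rigidity}. We quote two
results. Let $G$ be generated by a finite set $S$ and act minimally and
nontrivially on an $\R$-tree. Assume that tripod stabilizers are
trivial, and that an arc with nontrivial stabilizer has the same
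stabilizer as each of its subarcs.
\begin{itemize}
\item[(R1)] If $G$ is freely indecomposable, the tree is a graph of
actions in which each vertex action is simplicial, of surface type, or
axial, i.e., an action on a line with dense orbits
\cite[Main Theorem]{gui}.
\item[(R2)] Suppose that $G$ is torsion-free, and that some vertex
action is of surface type, or is axial with abelian vertex group. Then
for every point $o$ there is $\alpha\in Aut(G)$ with
$\sum_{s\in S}d(o,\alpha(s)o)<\sum_{s\in S}d(o,so)$. See
\cite[Section 5]{rigidity} and \cite[Section 4]{rw}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{fg}]
Suppose the theorem fails. For each $j$ there is then an action of some
$\Gamma_j$ on a space $X_j$, normalized as in Section \ref{back}, and a
homomorphism $f_j:G\to\Gamma_j$ with two properties. For all
$\alpha\in Aut(G)$ we have $d_{f_j\circ\alpha}>j\kappa_j$, and
$f_j\circ\alpha$ kills no nontrivial element of length at most $j$. In
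particular $G$ is torsion-free.

Choose $f_j$ in its $Aut(G)$-orbit, and $o_j\in X_j$, so that
$r_j=\sum_{s\in S}d(o_j,f_j(s)o_j)$ is within $1$ of its infimum. Then
$r_j/\kappa_j\to\infty$. Divide the metrics by $r_j$ and take an
ultralimit. We obtain an action of $G$ on an $\R$-tree with base point
$o$, such that
\begin{equation}\label{min}
\sum_{s\in S}d(x,\alpha(s)x)\ \ge\ \sum_{s\in S}d(o,so)=1
\qquad\text{for all $x$ and all $\alpha\in Aut(G)$.}
\end{equation}
So there is no global fixed point, and $o$ lies in the minimal subtree
$T_\infty$. Statements about $j$ below hold for almost all $j$.

Let $g\ne1$ fix two distinct points. Apply (T2) at a scale
$p_j\ge\kappa_j$, with $p_j/r_j\to0$, that bounds the displacement of
approximating points. It shows that $0<\tau(f_j(g))\le p_j$, and that
both points lie on the limit of the axes $T(f_j(g))$. So the fixed set
of $g$ is exactly this line. If two nontrivial elements fix a common
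arc, then their images have the same axis by (T1). So they commute and
fix the same line. Hence arc stabilizers are abelian, and (R1) applies.

The group of an axial vertex is abelian. To see this, let $g$ translate
its line by $\varepsilon>0$, and let $h$ preserve the line. By (T2) and
(T1) at scale $2\varepsilon r_j$, the elements $f_j(g)$ and
$f_j(hgh^{-1})$ have the same axis. So $f_j(h)$ lies in the cyclic
stabilizer of that axis. It now follows from (R2) and (\ref{min}) that
$T_\infty$ is simplicial.

Choose an arc $e$ inside an edge, disjoint from the orbit of $o$, such
that every element either fixes $e$ pointwise or moves it off itself.
Let $\varepsilon$ be its length. Since $G$ is freely indecomposable,
some $z\ne1$ fixes $e$. Orient $e$. Attach $gzg^{-1}$ to $ge$, and its
inverse to the reverse of $ge$. This is well defined because the
stabilizer of $e$ is abelian. If $[o,go]$ crosses the oriented
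translates $e_1,\dots,e_k$ in this order, with attached elements
$z_1,\dots,z_k$, put
\[ \alpha_m(g)=z_1^m\cdots z_k^m\,g. \]
This automorphism is the Dehn twist by $z^m$ in the splitting dual to
$e$.

As $\tau(f_j(z))$ is positive and $\tau(f_j(z))/r_j\to0$, we can choose
integers $m_j$ so that the limit of $f_j(z)^{m_j}$ takes the terminal
point of $e$ to its initial point. The limit of $f_j(z_i)^{m_j}$ then
does the same for $e_i$. By the triangle inequality,
\[ \lim_j\ \frac{d(o_j,f_j(\alpha_{m_j}(g))o_j)}{r_j}
   \le d(o,go)-k\varepsilon. \]
We have $k>0$ for at least one generator. This contradicts the choice
of $f_j$.
\end{proof}

\begin{example}\label{torsion}
No finite set of quotients works for all targets with torsion. Let
$G=F_2\times\Z$, and let $(w_i,k_i)$ be finitely many nontrivial
elements. Choose a characteristic subgroup $N$ of finite index in $F_2$
that contains no nontrivial $w_i$. The group $\Gamma=(F_2/N)\times\Z$
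acts acylindrically on $\R$. Put $f_m(w,k)=(wN,mk)$ for $m\ge1$. Every
automorphism $\alpha$ of $G$ preserves the centre $\Z$ and the subgroup
$N\times\Z$. So $f_m\circ\alpha$ kills none of the given elements, and
$d_{f_m\circ\alpha}\ge m$ for the standard generators. Thus the
conclusions of Theorems \ref{mainthm} and \ref{fg} fail for $G$ if
$\Gamma$ is allowed to range over all virtually cyclic groups.
\end{example}

\begin{remark}
The example uses finite subgroups of unbounded order. It leaves room for
a diagram that depends only on $G$ and on a bound for these orders, and
we have not proved that such a diagram exists. We also do not claim that
our diagram is canonical. Its groups are finitely presented quotients of
$G$ and need not be limit groups over a given target. Some of its maps
may be isomorphisms. They can be removed by merging the adjacent groups
of automorphisms, but the algorithm does not detect them.
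\end{remark}

\end{document}
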